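# Completely reducible and multiplicity-free restrictions to $A_1$-subgroups of simple algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simple algebraic group in good odd characteristic $p$, and let $V$ be a $p$-restricted irreducible module. We prove that, with three exceptions, $V$ is completely reducible for a good $A_1$-subgroup $A$ precisely when all weights of $A$ on $V$ are less than $p$. We then list the pairs $(A,V)$ for which the restriction is multiplicity-free. This extends the theorem of Rizzoli and Testerman from the regular class to every unipotent class of order $p$. For an arbitrary $A_1$-subgroup, we reduce the question to a commuting product of good ones, and show that the answer is independent of the field twists.

## 1. Introduction

A module is *multiplicity-free* (MF) if none of its composition factors is repeated. In characteristic zero, Liebeck, Seitz and Testerman [12] found the irreducible modules for a simple algebraic group $G$ that are MF for an $A_1$-subgroup containing a distinguished unipotent element. This is the base case of their programme [13] for subgroups of higher rank. Rizzoli and Testerman [20] took the first step in characteristic $p$ by treating the principal $A_1$-subgroup, which exists only when $p$ is at least the Coxeter number $h(G)$.

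Here we consider all $A_1$-subgroups, and require only that $p$ be odd and good for $G$. We also show that the bound on the highest weight found in [20] is already forced by complete reducibility.

We fix some notation. The group $G$ is simply connected of rank $\ell\ge2$, over an algebraically closed field $k$ of odd good characteristic $p$. Its simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki. If $G$ is classical, $W$ is its natural module. Except in Corollary 4 and Remark 5.1, $\lambda\neq0$ is a $p$-restricted dominant weight and $V=L(\lambda)$.

Following Seitz [21], an $A_1$-subgroup $A$ is *good* if its weights on $\operatorname{Lie}(G)$ are at most $2p-2$. Each unipotent element of order $p$ lies in a good $A_1$-subgroup, unique up to conjugacy. We specify $A$ by the class of a nilpotent element $0\ne e\in\operatorname{Lie}(A)$, writing $[n_1,n_2,\dots]$ for its Jordan blocks on $W$. The principal subgroup is the one with $e$ regular. Let $r$ be the highest weight of $A$ on $V$.

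**Theorem 1.** *Let $A$ be a good $A_1$-subgroup of $G$. The following are equivalent.*

(a) *$V\downarrow A$ is completely reducible.*

(b) *$V\downarrow\operatorname{Lie}(A)$ is completely reducible.*

(c) *Either $r<p$, or one of the following holds:*

- (E1) *$G=A_2$, $p=3$, $e$ is regular and $\lambda=\omega_1+\omega_2$;*
- (E2) *$G=B_2$, $p=5$, $e$ is regular and $\lambda=2\omega_1$;*
- (E3) *$G=C_3$, $p=3$, $e=[3,3]$ and $\lambda=\omega_2$.*

Let $\Delta_K(\lambda)$ and $A_K$ be the irreducible module and the $A_1$-subgroup corresponding to $\lambda$ and $e$ over an algebraically closed field $K$ of characteristic zero.

**Theorem 2.** *Let $A$ be a good $A_1$-subgroup of $G$. Then $V\downarrow A$ is MF if and only if either* (E1) *or* (E2) *holds, or $r<p$ and $\Delta_K(\lambda)\downarrow A_K$ is MF. Moreover, $\Delta_K(\lambda)\downarrow A_K$ is MF if and only if, up to graph automorphisms, $(\lambda,e)$ is in Table 1 or Table 2.*

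The case of regular $e$ is [20, Theorem 1]. Table 1, and the entries of Table 2 with $e$ distinguished, are the characteristic zero list of [12]. The remaining entries lie outside the scope of [12].

Now let $A$ be any $A_1$-subgroup. Project $A$ to a Levi factor of a parabolic subgroup that is minimal subject to containing $A$. The image is $G$-completely reducible ($G$-cr) [2], and has the same composition factors on $V$. So for the MF problem there is no loss in taking $A$ to be $G$-cr. By Liebeck and Seitz [10, Theorem 1], $A$ is then the image of a map
$$SL_2\to G,\qquad x\mapsto\phi_1(x^{(q_1)})\cdots\phi_t(x^{(q_t)}),$$
where $q_1<\dots<q_t$ are powers of $p$ and the $\phi_i$ are central isogenies onto commuting good $A_1$-subgroups $A^1,\dots,A^t$. Put $E=A^1\cdots A^t$.

**Theorem 3.** *Let $A$ be a $G$-cr subgroup of type $A_1$.*

(i) *$V\downarrow A$ is completely reducible if and only if every $A^i$ satisfies condition* (c) *of Theorem 1.*

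(ii) *$V\downarrow A$ is MF if and only if $V\downarrow E$ is MF. When this holds, every $A^i$ satisfies* (c).

**Corollary 4.** *Let $A$ be good and not principal, and let $\lambda=\sum p^j\lambda_j$ with each $\lambda_j$ restricted. Then $L(\lambda)\downarrow A$ is MF if and only if, for each non-zero $\lambda_j$, the pair $(\lambda_j,e)$ is in Table 2 up to graph automorphisms and the highest weight of $A$ on $L(\lambda_j)$ is less than $p$.*

For principal $A$ see [20, Corollary 2], and for general $A$ see Remark 5.1.

**Table 1.** The case where $e$ is regular. A string of digits lists the coefficients of $\lambda$.

| $G$ | $\lambda$ |
|---|---|
| $A_\ell$ | $\omega_1,\ \omega_2,\ 2\omega_1,\ \omega_1+\omega_\ell$; $\omega_3\ (5\le\ell\le7)$; $3\omega_1\ (\ell\le5)$; $4\omega_1,5\omega_1\ (\ell\le3)$ |
| $A_2$; $A_3$ | $c0,\ c1$; $110$ |
| $B_\ell$ | $\omega_1,\ \omega_2,\ 2\omega_1$; $\omega_\ell\ (\ell\le8)$ |
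| $B_2$; $B_3$ | $b0,\ 0b\ (b\le5),\ 11,\ 12,\ 21$; $101,\ 002,\ 300$ |
| $C_\ell$ | $\omega_1,\ \omega_2,\ 2\omega_1$; $\omega_3\ (3\le\ell\le5)$; $\omega_\ell\ (\ell=4,5)$; $3\omega_1\ (\ell=3)$ |
| $D_\ell$ | $\omega_1$; $\omega_2$ ($\ell$ odd); $2\omega_1$ ($\ell$ even); $\omega_\ell\ (\ell\le9)$ |
| $G_2$; $F_4$ | $10,\ 01,\ 11,\ 20,\ 02,\ 30$; $\omega_1,\ \omega_4$ |
| $E_6$; $E_7$; $E_8$ | $\omega_1,\omega_2$; $\omega_1,\omega_7$; $\omega_8$ |

**Table 2.** The case where $e$ is not regular.

| $G$ | $\lambda$ | $e$ |
|---|---|---|
| classical | $\omega_1$ | blocks of distinct sizes |
| $A_\ell$ | $2\omega_1,\ \omega_2$ | $[a,b]$ with $a+b$ odd |
| $A_\ell$ | $\omega_2$ | $[4m+1,1]$, $[4m+1,2n,1]$ with $m\ge n\ge1$ |
| $A_2$ | $c\omega_1$ | $[2,1]$ |
| $A_6$ | $\omega_3$ | $[6,1]$, $[5,2]$ |
| $A_8$ | $\omega_3$ | $[8,1]$ |
| $D_\ell$, $5\le\ell\le7$ | $\omega_\ell$ | $[2\ell-3,3]$ |
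| $D_5$ | $\omega_5$ | $[5,5]$ |
| $F_4$ | $\omega_4$ | $F_4(a_1)$ |
| $E_6$ | $\omega_1$ | $E_6(a_1)$, $D_5(a_1)$, $A_4+A_1$ |
| $E_7$ | $\omega_7$ | $E_7(a_1)$, $E_7(a_2)$ |
| $E_8$ | $\omega_8$ | $E_8(a_1)$ |

Theorem 1 is a converse to a theorem of Serre [22], by which every $G$-cr subgroup is completely reducible on $V$ once $p>\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle$. This sum equals $r$ for the principal subgroup. So for $p\ge h(G)$, Serre's bound is exact for every restricted $V$ outside (E1) and (E2).

The results have three limitations.

- Theorem 1 fails for $p=2$. If $G=SL_6$ and $e=[2,2,2]$, then $\Lambda^3W\downarrow A$ is completely reducible with $r=3$. We do not treat bad primes.
- We do not decide complete reducibility for subgroups that are not $G$-cr.
- For $t\ge2$, Theorem 3(ii) is a reduction and not a list. Here $V$ cannot be replaced by $\Delta_K(\lambda)$. The module of highest weight $\omega_2$ for $C_3$ is MF for $Sp_2\times Sp_2\times Sp_2$ when $p=3$, but not in characteristic zero.

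We end with some comments on the proof. If $V\downarrow A$ is completely reducible, then the divided power $e^{(p)}$ commutes with the opposite nilpotent element $f$ and with the centraliser of $e$. These almost always generate the Lie algebra of $G$, so $e^{(p)}=0$ by Schur's lemma. This replaces the case analysis in [20, §§3–4]. For exceptional groups, the generation statement rests on the classification of maximal subalgebras by Premet and Stewart [19].

The closest analogue of Theorem 1 that we know is Gruber's theorem [4] that, under mild hypotheses, a completely reducible tensor product of restricted simple modules has restricted composition factors. The passage from MF to completely reducible is used for tensor products by Gruber and Mancini [5]. The role of $(h+1)e^{p-1}$ in the radical of the restricted enveloping algebra of $\mathfrak{sl}_2$ is classical; see [17]. The weight counts in Section 4 follow the method of [12].

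## 2. Preliminary lemmas

Until Section 5, $A$ is good and $\phi:SL_2\to A$ is a central isogeny. It determines a cocharacter $\tau$, which we take to be dominant, a standard basis $e,h,f$ of $\mathfrak a=\operatorname{Lie}(A)$, and a root subgroup $U$ of $A$ with $\operatorname{Lie}(U)=ke$. In Sections 2 and 3 we replace $SL(W)$ by $GL(W)$ in type $A_\ell$.

Put $\mathfrak g=\operatorname{Lie}(G)$, and let $\mathfrak g_e$ be the centraliser of $e$. We write $\mathfrak g(j)$ and $V_j$ for $\tau$-weight spaces. The *degree* of a root $\beta$ is $\langle\beta,\tau\rangle$, and the *label* of a node is the degree of its simple root. Thus $r=\langle\lambda,\tau\rangle$. We fix a highest weight vector $v^+\in V$, and write $f_\beta$ for a root vector of weight $-\beta$.

The following facts are in [21, Theorems 1.1 and 1.2], [15] and [7, §5]; see also [1]. The last assertion of (iii) is [16, Theorem 1].

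**Proposition 2.1.**

(i) *The labels form the weighted Dynkin diagram of $e$. We have $\mathfrak g_e\subseteq\mathfrak g(\ge0)$ and $[\mathfrak g(j),e]=\mathfrak g(j+2)$ for $j\ge0$. The map $\phi$ is determined by $e$ and $\tau$.*

(ii) *The group $C_G(U)=C_G(e)$ has Lie algebra $\mathfrak g_e$, and $C_G(A)$ is a Levi factor of it.*

(iii) *The subgroup $A$ is $G$-cr. If $\mathfrak a\subseteq\operatorname{Lie}(P)$ with $P$ parabolic, then $\mathfrak a\subseteq\operatorname{Lie}(L)$ for some Levi factor $L$ of $P$.*

(iv) *If $G$ is classical, then $W\downarrow A$ is a direct sum of restricted simple modules. If $G$ is not of type $A_\ell$, then $\mathfrak g\downarrow A$ is tilting.*

Write $(a)$ for the simple $SL_2$-module and $T(a)$ for the indecomposable tilting module of highest weight $a$. We use the following standard facts [6].

- A module with all weights less than $p$ is completely reducible, and its multiplicities are computed from its character as in characteristic zero.
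- For $p\le c\le2p-2$, the module $T(c)$ has dimension $2p$, with composition factors $(c)$ once and $(2p-2-c)$ twice. It is indecomposable for $\mathfrak{sl}_2$, and $f^{p-1}$ does not kill its highest weight vector.

By Premet's theorem [18], $V$ has the same set of weights as $\Delta_K(\lambda)$. By Curtis's theorem, $V$ is irreducible for $[\mathfrak g,\mathfrak g]$.

**Lemma 2.2.** *Let $C=C_G(A)^\circ$. If $V\downarrow AC$ is MF, then $V\downarrow A$ is completely reducible.*

*Proof.* Let $S$ be a maximal torus of $C$, and let $\sigma$ be an automorphism of $G$ inverting a maximal torus that contains $\tau(k^*)S$. Let $\iota$ be the inverse-transpose map of $SL_2$. Then $\sigma\phi\iota$ is good, has cocharacter $\tau$, and centralises $S$.

By Proposition 2.1(i), the nilpotent elements attached to $\phi$ and $\sigma\phi\iota$ both have dense orbits on $\mathfrak g(2)^S$ under $C_G(\tau(k^*)S)$. After composing $\sigma$ with conjugation by an element of this group, we may therefore assume $\sigma\phi\iota=\phi$. Now $\sigma$ normalises $AC$ and inverts a maximal torus of it. So the duality $M\mapsto(M^\sigma)^*$ fixes $V$ and every simple $AC$-module.

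Each simple $AC$-submodule $N$ of $V$ is thus also a quotient of $V$. As $N$ occurs only once, the composite $N\to V\to N$ is non-zero, and $N$ is a direct summand. Hence $V$ is completely reducible for $AC$, and so for its normal subgroup $A$. ∎

Let $\mathfrak p$ be the subalgebra of $\mathfrak g$ generated by $f$ and $\mathfrak g_e$. It is graded and contains $\mathfrak a$. The next lemma is our main tool.

**Lemma 2.3.** *If $\mathfrak p\supseteq[\mathfrak g,\mathfrak g]$ and $V\downarrow\mathfrak a$ is completely reducible, then $r<p$.*

*Proof.* Write the action of $U$ on $V$ as $\sum_n s^ne^{(n)}$, where $s\in k$. Each $e^{(n)}$ commutes with $C_G(U)$, hence with $\mathfrak g_e$.

Let $n$ be a positive multiple of $p$. The usual identities for divided powers give
$$[e^{(n)},f]=(h-n+1)e^{(n-1)}=(h+1)\,e^{(p-1)}e^{(n-p)}.$$
The operator $(h+1)e^{(p-1)}$ kills each of $(0),\dots,(p-1)$, so it kills $V$. Thus $e^{(n)}$ commutes with $\mathfrak p$, and is a scalar by Schur's lemma. Being nilpotent, it is zero.

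Every $e^{(m)}$ with $m\ge p$ is a multiple of such an $e^{(n)}$, and so vanishes. Since $e^{(r)}\neq0$, we have $r<p$. ∎

## 3. Complete reducibility

We prove Theorem 1 by means of the following proposition.

**Proposition 3.1.** *We have $\mathfrak p\supseteq[\mathfrak g,\mathfrak g]$, except possibly when $e$ is regular and $(G,p)$ is $(A_2,3)$, $(B_2,5)$ or $(G_2,7)$, or when $(G,p)=(C_3,3)$ and $e=[3,3]$.*

Since $\operatorname{ad}e$ is nilpotent, we have the following.

$(*)$ *Every non-zero $\operatorname{ad}e$-stable subspace of $\mathfrak g$ meets $\mathfrak p$ non-trivially. In particular, if $\mathfrak h$ is a subalgebra with $e\in\mathfrak h\subseteq\mathfrak p$, then $\mathfrak p$ contains every completely reducible $\mathfrak h$-submodule of $\mathfrak g$.*

### 3.1. The case where $G$ is classical

**Lemma 3.2.** *Proposition 3.1 holds when $G$ is classical.*

*Proof.* Write $W=W_1\oplus\dots\oplus W_t$ as follows. In type $A_\ell$, the $W_i$ are simple $A$-modules. Otherwise the sum is orthogonal, and each $W_i$ is either simple or a sum of two totally isotropic simple submodules.

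*Case 1: $t\ge2$.* Let $e_i,h_i,f_i$ be the components of $e,h,f$ on $W_i$. Then $e_i\in\mathfrak g_e$, $h_i=[e_i,f]$ and $-2f_i=[h_i,f]$. So these elements span a subalgebra $\mathfrak h$ of $\mathfrak p$ containing $e$.

Each off-diagonal block of $\mathfrak g$ is an outer tensor product of completely reducible modules for two summands of $\mathfrak h$. It therefore lies in $\mathfrak p$, by $(*)$. These blocks generate a non-central ideal of $\mathfrak g$, and such an ideal contains $[\mathfrak g,\mathfrak g]$.

*Case 2: $W$ is simple.* Here $e$ is regular and $n=\dim W\le p$. Computing in $\operatorname{End}(W)$, with $c=n^2-1$, we have
$$(\operatorname{ad}f)^2(e^2)=3h^2-c,\qquad(\operatorname{ad}f)^3(e^3)=-15h^3+(9c-12)h.$$
In type $A_\ell$ we have $1,e^2\in\mathfrak g_e$, so $h^2\in\mathfrak p$ if $p\ge5$. In types $B_\ell$ and $C_\ell$ we have $e^3\in\mathfrak g_e$, so $h^3\in\mathfrak p$ if $p\ge7$.

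Each simple root vector maps some weight $j-1$ of $W$ to the weight $j+1$, where $|j|\le n-2$ and $j\equiv n\pmod2$. In types $B_\ell$ and $C_\ell$ we may take $j\ge0$. The eigenvalue of $\operatorname{ad}h^2$ on this root vector is $4j$, and that of $\operatorname{ad}h^3$ is $6j^2+2$. In each case the eigenvalues for different simple roots are distinct modulo $p$.

Hence $\mathfrak p$ contains the root components of $e$ and $f$, and these generate $[\mathfrak g,\mathfrak g]$. The only cases left are $(A_2,3)$ and $(B_2,5)$.

*Case 3: $W=W'\oplus W'^*$ with $W'$ simple and totally isotropic.* By Case 2 (or trivially if $\dim W'=2$), we have $\mathfrak{sl}(W')\subseteq\mathfrak p$ unless $\dim W'=p=3$. This exception is the excluded case in $C_3$.

Now $\mathfrak g=\mathfrak{gl}(W')\oplus M\oplus M^*$, where $M=S^2W'$ or $\Lambda^2W'$ is irreducible for $\mathfrak{sl}(W')$. By $(*)$, $\mathfrak p$ contains $M\oplus M^*$, which generates $\mathfrak g$. ∎

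### 3.2. The case where $G$ is exceptional

By [19], a maximal subalgebra of $\mathfrak g$ is one of the following:

- $\operatorname{Lie}(M)$, with $M$ a maximal connected subgroup of $G$;
- a Witt algebra, of dimension $p=h(G)+1$;
- an exotic semidirect product in $E_7$, with $p\le7$ and dimension at most $4p$.

**Lemma 3.3.** *Proposition 3.1 holds when $G$ is exceptional.*

*Proof.* The module $\mathfrak g\downarrow A$ is a sum of modules $T(c)$ with $c\le2p-2$. Those with $c<p$ lie in $\mathfrak p$, by $(*)$. In each of the others, a highest weight vector $x$ gives $p$ independent elements $(\operatorname{ad}f)^ix$ of $\mathfrak p$. So $\dim\mathfrak p\ge\frac12\dim\mathfrak g$, with equality only if no summand has $c<p$.

Suppose that $\mathfrak p$ lies in a maximal subalgebra $\mathfrak m$. By $(*)$, $\mathfrak m$ has no $\operatorname{ad}e$-stable complement in $\mathfrak g$. This excludes parabolic subalgebras, by Proposition 2.1(iii).

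By [11], the reductive maximal connected subgroups of dimension at least $\frac12\dim G$ are
$$A_2<G_2,\quad B_4<F_4,\quad F_4<E_6,\quad A_1D_6<E_7,\quad A_1E_7<E_8.$$
In each case $\mathfrak m$ is the fixed space of an automorphism of order $2$ or $3$. As $p\geq5$, the other eigenspaces form a stable complement, which is impossible.

The exotic subalgebras are too small. So is the Witt algebra, unless $(G,p)=(G_2,7)$. In that case equality holds above, so $\mathfrak g$ has a weight at least $7$, and $e$ is regular. ∎

This proves Proposition 3.1.

### 3.3. The four remaining cases

In this subsection we assume that $V\downarrow\mathfrak a$ is completely reducible.

**Lemma 3.4.** *Let $e$ be regular and let $(G,p)$ be $(B_2,5)$ or $(G_2,7)$. Then $r<p$ or* (E2) *holds.*

*Proof.* By Lemma 2.3 we may assume $\mathfrak p\ne\mathfrak g$. Let $z\in\mathfrak g_e$ be a highest root vector. It has degree $2p-4$, and $(\operatorname{ad}f)^iz\neq0$ for $i<p$ by Proposition 2.1(iv).

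We claim that $\mathfrak p=kf\oplus kh\oplus\mathfrak p(>0)$. If $\mathfrak p(0)=\mathfrak g(0)$, then $\mathfrak p$ contains the root components of $e$ and $f$, which generate $\mathfrak g$. So $\mathfrak p(0)=kh$. As $\operatorname{ad}e$ is injective in negative degrees, $\mathfrak p(-2)=kf$, and it remains to show that $\mathfrak p(-4)=0$.

Let $\beta=\alpha_1+\alpha_2$, the only root of degree $4$. We have $\mathfrak p(4)\ne0$. So if $\mathfrak p(-4)\neq0$, the coroot of $\beta$ is a multiple of $h$. This is false, since it takes different values modulo $p$ on the two simple roots: $(2,0)$ in $B_2$ and $(-1,3)$ in $G_2$. The claim follows, and $(\operatorname{ad}f)^{p-1}z$ is a non-zero multiple of $f$.

Let $N$ be a composition factor of $V$ as a graded $\mathfrak p$-module, and let $v\in N$ be non-zero of top degree. By the claim, $N$ is spanned by the vectors $f^iv$. As $N\downarrow\mathfrak a$ is completely reducible, it is a simple module $(a)$ with $a<p$. If $a\le p-3$, then $z$ kills $N$ for degree reasons. So $f$ kills $N$, and $a=0$. Therefore every composition factor $(m)$ of $V\downarrow A$ has
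$$m\equiv0,\ -1\ \text{or}\ -2\pmod p.$$

Since $fv^+\ne0$, we have $r\equiv-1$ or $-2$. Then $(r-2)$ is not a composition factor, so $\dim V_{r-2}=1$ and $\lambda=c\omega_i$.

In $G_2$, the module $(r-4)$ is not a composition factor either. Hence $\dim V_{r-4}\le1$, which forces $c=1$. Then $r=6$ or $10$, and the congruence gives $r=6<p$.

In $B_2$ we have $r=4c$ or $3c$, with $c\le4$. If $r\ge5$, the congruence leaves $\lambda=2\omega_1$ or $3\omega_2$. In the second case $V\downarrow A$ is the symmetric cube of $(3)$. This is the tilting module $T(9)\oplus T(5)$, which is not completely reducible for $\mathfrak a$. ∎

**Lemma 3.5.** *Let $p=3$, and let either $G=A_2$ with $e$ regular, or $G=C_3$ with $e=[3,3]$. Then $r<p$, or* (E1) *or* (E3) *holds.*

*Proof.* The lowest degree in $\mathfrak g$ is $-4$. Let $y\in\mathfrak g(-4)$, so that $y$ commutes with $f$. On $V$, the operator $f^2$ kills every $h$-eigenspace except that for $-1$, and $y$ maps this eigenspace into a different one. Hence $yf^2=0$ on $V$.

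The parabolic subgroup with Lie algebra $\mathfrak g(\le0)$ stabilises $\mathfrak g(-4)$, and its orbit through $f$ is dense in $\mathfrak g(\le-2)$. Thus
$$yx^2V=0\quad\text{for all }y\in\mathfrak g(-4),\ x\in\mathfrak g(\le-2).\tag{1}$$

Let $G=A_2$, and suppose $\lambda=2\omega_1+b\omega_2$. If $b>0$, then $f_{\alpha_1+\alpha_2}f_{\alpha_1}^2v^+\ne0$, contrary to (1). If $b=0$, then $V\downarrow A=T(4)$, which is also impossible. By symmetry, neither coefficient of $\lambda$ is $2$, which proves the lemma for $A_2$. By Steinberg's tensor product theorem, it also shows that a simple $SL_3$-module which is completely reducible for $\mathfrak a$ has no highest weight coefficient congruent to $2$ modulo $3$.

Let $G=C_3$, and write $\lambda=(l_1,l_2,l_3)$ in the usual coordinates $\varepsilon_i$. The subgroup $A$ is principal in a Levi subgroup $GL_3$. The extremal weights
$$(l_1,l_2,l_3),\qquad(l_1,l_3,-l_2),\qquad(l_2,l_3,-l_1)$$
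are highest weights of composition factors of $V\downarrow GL_3$. So none of $l_1-l_2$, $l_2-l_3$, $l_1-l_3$, $l_2+l_3$, $l_1+l_3$ is congruent to $2$.

As $\lambda$ is restricted, it is one of $(1,0,0)$, $(1,1,0)$, $(2,2,1)$, $(2,2,2)$. The first has $r=2$, and the second is (E3). For the last two, $f_{2\varepsilon_2}f_{2\varepsilon_1}^2v^+\ne0$. This contradicts (1), because $\tau=(2,2,0)$. ∎

*Proof of Theorem 1.* That (a) implies (b) is Clifford's theorem for the Frobenius kernel. That (b) implies (c) follows from Lemma 2.3, Proposition 3.1, and Lemmas 3.4 and 3.5. If $r<p$, then (a) holds.

In (E1), (E2) and (E3), the module $V$ is obtained from $W\otimes W^*$, $S^2W$ and $\Lambda^2W$ respectively by removing two trivial composition factors. The composition factors of $V\downarrow A$ are then
$$(4),(2);\qquad(8),(4);\qquad(4),(2),(2),(2).$$
In each case there is one factor $(2p-2)$ and the rest are $(p-1)$. There are no non-split extensions among these, so (a) holds. ∎

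## 4. Multiplicity-free restrictions

In view of Theorem 1 and Lemma 2.2, we assume in the propositions and lemmas of this section that $r<p$. We use two earlier results.

(R) If $e$ is regular, then $V$ is the Weyl module, and $V\downarrow A$ is MF if and only if $\lambda$ is in Table 1 [20, Lemma 2.2 and Proposition 2.3].

(D) If $e$ is distinguished and not regular, then $\Delta_K(\lambda)\downarrow A_K$ is MF if and only if $(\lambda,e)$ is in Table 2 [12, Theorem 1].

The Weyl module need not be irreducible for non-regular $e$, so (D) does not settle the distinguished classes in characteristic $p$.

**Proposition 4.1.** *Let $e$ be non-regular. If $V\downarrow A$ is MF, then $(\lambda,e)$ is in Table 2. Conversely, $\Delta_K(\lambda)\downarrow A_K$ is MF for each entry of Table 2.*

We assume that $V\downarrow A$ is MF, and check the converse as the entries arise. The *support* of $\lambda$ is the set of nodes at which its coefficient is non-zero.

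**Lemma 4.2.**

(i) *We have $\dim V_{r-d}\le1+\lfloor d/2\rfloor$ for $d\geq 0$. In particular, no node of the support has label $0$. Also, at most one root of degree $1$, and at most two of degree $2$, involve a node of the support.*

(ii) *If $e$ is not distinguished, then $C_G(A)^\circ$ is a non-trivial torus, central in $C_G(A)$, and $V$ is not self-dual.*

*Proof.* (i) Only the composition factors $(r-d),(r-d+2),\dots$ can have the weight $r-d$, and each has it at most once. If a positive root $\beta$ involves the support, then $\lambda-\beta$ is a weight of $V$.

(ii) The group $C_G(A)$ acts by scalars on each simple summand of $V\downarrow A$. So it is abelian modulo $Z(G)$, which gives the first assertion. Let $\chi\neq0$ be a weight of $C_G(A)^\circ$ on $V$. If $V$ were self-dual, the weight spaces for $\chi$ and $-\chi$ would be dual, hence isomorphic, $A$-modules. ∎

### 4.1. The case where $G$ is $A_\ell$

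Put $n=\ell+1$. By Lemma 4.2(ii), $V$ is not self-dual and $W=W_1\oplus\dots\oplus W_t$, where $W_i=(a_i)$, $a_1>\dots>a_t$ and $t\geq 2$. Put $a=a_1$.

Write $\lambda=(l_1\ge\dots\ge l_n)$, and note that $l_1-l_n\le r<p$. Let $W'$ be a sum of some of the $W_i$, and let $l'$ be a subsequence of $\lambda$ of length $\dim W'$, with complement $l''$. The extremal weight $(l',l'')$ gives a composition factor $L(l')\boxtimes L(l'')$ for the Levi subgroup $GL(W')\times GL(W/W')$. So $L(l')\downarrow A$ is MF. For $W'=W_1$ and $a\geq2$, a non-constant $l'$ must therefore be in Table 1, by (R).

**Lemma 4.3.** *Up to duality, $\lambda=c\omega_1$, or $\lambda=\omega_j$ with $2j<n$.*

*Proof.* Suppose first that the $l_i$ take at least three values. If $a\ge4$, take $W'=W_1$ and let $l'$ include $l_1,l_2,l_{n-1},l_n$ and an intermediate value. By Table 1, $l'$ is the adjoint weight. Hence $\lambda=\omega_1+\omega_\ell$, which is self-dual.

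If $a\le3$, take $W'=W_1\oplus W_2$ and let $l'$ take at least three values. The labelled diagram for $W'$ is one of
$$11,\quad1111,\quad111111,\quad202,\quad20202,\quad2112.$$
Lemma 4.2(i) excludes all but the last, so $W=(3)\oplus(0)$. By Table 1, up to duality $\lambda$ is $(2,1,0,0,0)$ or $(2,1,1,0,0)$. In the first case, the $GL_4$-factors $(2,1,0,0)$ and $(1,0,0,0)$ both contain $(3)$. In the second, $(2,1,1,0)$ and $(1,1,0,0)$ both contain $(4)$.

Thus $\lambda=c\omega_j$, and we may take $2j<n$. Suppose $c,j\ge2$, and let $l'$ have at least two entries of each value. If $a\ge3$, taking $W'=W_1$ contradicts Table 1. Otherwise take $W'=(2)\oplus(1)$, with diagram $1111$ and, up to duality, $l'=c\omega_2$. Subtracting $2\alpha_2$, $\alpha_1+\alpha_2$ or $\alpha_2+\alpha_3$ gives three weights, contrary to Lemma 4.2(i) with $d=2$. ∎

**Lemma 4.4.** *Proposition 4.1 holds for $A_\ell$.*

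*Proof.* The case $\lambda=\omega_1$ is clear. We use the following identities of characters:
$$S^2(a)=(2a)+(2a-4)+\cdots,\qquad\Lambda^2(a)=(2a-2)+(2a-6)+\cdots,$$
$$S^3(a)=\Lambda^3(a+2),\qquad\Lambda^3(3)=(3),\qquad\Lambda^3(4)=(6)+(2),\qquad\Lambda^3(5)=(9)+(5)+(3),$$
$$\Lambda^3(6)=(12)+(8)+(6)+(4)+(0),\qquad\Lambda^3(7)=(15)+(11)+(9)+(7)+(5)+(3).$$

*Case 1: $\lambda=2\omega_1$.* If $a_i>a_j$ have the same parity, then $S^2(a_i)$ contains $S^2(a_j)$. So $t=2$ and $a_1+a_2$ is odd. Then $S^2W$ is MF, as its three natural summands have highest weights in different classes modulo $4$.

*Case 2: $\lambda=\omega_2$.* In the same way, at most one $a_i$ is odd and at most one is positive and even. Two summands of opposite parity give an MF module.

Otherwise $W=(u)\oplus(0)$ or $(u)\oplus(w)\oplus(0)$, with $u>0$ even and $w$ odd. Then $\Lambda^2W$ is $\Lambda^2(u)+(u)$, with the further terms $\Lambda^2(w)+(u)\otimes(w)+(w)$ in the second case. This is MF exactly when $4\mid u$ and, in the second case, $u>2w$.

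*Case 3: $\lambda=c\omega_1$ with $c\ge3$.* If $a=1$, then $S^cW=(c)+(c-1)+\dots+(0)$ is MF. Suppose $a\ge2$, so that $a\le5$ by Table 1. Multiplying $U$-fixed vectors by a power of a highest weight vector of $W$ shows that $S^3W$ is MF.

However, if $a_2\ge2$, then $(2a-4+a_2)$ occurs twice in $S^2(a)\otimes(a_2)$. If $a_2\le1$, then $(a)$ occurs in both $S^3(a)$ and $(a)\otimes S^2(a_2)$.

*Case 4: $\lambda=\omega_j$ with $j\ge3$ and $n\ge2j+1$.* Suppose $a_2\ge2$. Since $3\le j\le n-3$, the module $V$ has a non-zero summand $\Lambda^iW_1\otimes\Lambda^{i'}W_2\otimes M$ with $2\le i\le a-1$ and $1\le i'\le a_2$. The first factor contains $(x)+(x-4)$ for some $x\geq 4$, and the second contains $(y)$ for some $y\ge2$. So $(x+y-4)$ is repeated in their product. Hence $W=(a)\oplus W''$, with $W''=(0)$, $(1)$ or $(1)\oplus(0)$.

Suppose $j\ge4$. If $W''=(0)$, then $a+1\ge2j$, and $\Lambda^j(a)$ is excluded by Table 1. Otherwise $a+1\ge2j-2$ and $V$ contains $\Lambda^{j-1}(a)\otimes(1)$. Table 1 gives $j=4$ and $5\le a\le7$. Then $\Lambda^3(a)$ has two factors whose highest weights differ by $2$, so $\Lambda^3(a)\otimes(1)$ is not MF.

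Thus $j=3$ and $3\le a\le7$. If $W''=(0)$, then $a\geq5$, and $V=\Lambda^3(a)+\Lambda^2(a)$ is MF exactly for $a=5,7$. Otherwise $V$ contains $\Lambda^3(a)+(a)$, which forces $a=4$. For $W''=(1)$ we obtain $(7)+(6)+\dots+(1)$, which is MF. For $W''=(1)\oplus(0)$, the extra summand $(4)\otimes(1)$ repeats $(5)$. ∎

### 4.2. The case where $G$ is $B_\ell$, $C_\ell$ or $D_\ell$

**Lemma 4.5.** *Proposition 4.1 holds for these types.*

*Proof.* Write $W=W_1\oplus\dots\oplus W_t$ with $W_i=(a_i)$ and $a_1\ge\dots\ge a_t$. If $e$ is distinguished, the $a_i$ are distinct and of equal parity.

If $e$ is not distinguished, Lemma 4.2(ii) gives $G=D_\ell$ with $\ell$ odd. It also shows that all $a_i$ are even, and that some value occurs exactly twice. Any further summand would give an element of $C_G(A)$ inverting the corresponding torus $SO_2$. So in this case $t=2$ and $a_1=a_2=\ell-1$.

Put $a=a_1$, $b=a_2$ and $s=(a-b)/2$. We have $b>0$, as $e$ is not regular. The first coordinates of $\tau$ are $a,a-2,\dots,b+2,b,b$, and the $\tau$-weight spaces $W(i)$ with $|i|\le b$ and $i\equiv b \pmod 2$ have dimension at least $2$.

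Consider a node beyond the first $s$ with label $2$, other than the last two nodes of $D_\ell$ when $t=2$. It is involved in all the roots of a subspace $\operatorname{Hom}(W(i),W(i+2))$ with $0\le i\le b-2$, or $S^2W(1)$, of $\mathfrak g(2)$. This subspace has dimension at least $3$. Each of the two excepted nodes is involved in two roots of degree $2$. So Lemma 4.2(i) leaves two cases.

*Case 1: $G=D_\ell$, $t=2$ and $\lambda=c\omega_\ell$, up to graph automorphisms.* If $c\ge2$, the four weights $\lambda-2\alpha_\ell-i\alpha_{\ell-2}$ ($0\le i\le2$) and $\lambda-\alpha_\ell-\alpha_{\ell-2}-\alpha_{\ell-1}$ contradict Lemma 4.2(i) with $d=4$. So $c=1$ and $V$ is the Weyl module.

If $a>b$, we apply (D). If $a=b$, then $V\downarrow A=M\otimes M$, where $M$ is the spin module for $SO_\ell$. For $\ell=5$ this is $(3)\otimes(3)$, which is MF. For $\ell\ge7$ the module $M\downarrow A$ is reducible, so $M\otimes M$ is not MF.

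*Case 2: the last node $j$ of the support satisfies $j\le s$.* The weight $\omega_1$ is in Table 2, so suppose $\lambda\ne\omega_1$. Let $H_i$ be the connected isometry group of $W_i$, and let $m\ge s+1$ be the rank of $H_1$. For this paragraph, order the coordinates $\varepsilon_i$ so that those of $W_1$ come first, followed by those of $W_2$. Then $\mu=\lambda-\varepsilon_j+\varepsilon_{m+1}$ is a weight of $V$. The only weights above it are the $\mu+\varepsilon_i-\varepsilon_{m+1}$ with $j\le i\le m$. Hence $\lambda$ and $\mu$ afford maximal vectors for $H_1\times H_2$, and $V$ has composition factors
$$X_1=L_{H_1}(\lambda)\boxtimes k,\qquad X_2=L_{H_1}(\lambda-\varepsilon_j)\boxtimes W_2.$$

The highest weight of $A$ on $X_1$ is $r$. On $L_{H_1}(\lambda-\varepsilon_j)$ it is $r'=r-(a-2j+2)$, and $r'\ge a$. So $X_2$ contains $(r')\otimes(b)$, and hence both $(r-2d)$ and $(r-2d-2)$, where $d=s-j+1\geq1$.

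By (R), the weight $\lambda$ is in Table 1 for $H_1$. As $j<m$, it has the form $c\omega_j$. Then the weights $r-2$ and $r-4$ have multiplicities $1$ and at least $2$ in $X_1$, so $X_1$ contains $(r-4)$. If $m\le j+2$, then $d\le2$ and $(r-4)$ is repeated.

If $m\ge j+3$, Table 1 leaves only $\lambda=\omega_2$ or $2\omega_1$. Then $X_1$ contains $(r-4i)$ whenever $r-4i>0$. One of $r-2d=a+b$ and $r-2d-2$ has this form, so again there is a repeated factor. ∎

### 4.3. The case where $G$ is exceptional

**Lemma 4.6.** *Proposition 4.1 holds for exceptional $G$.*

*Proof.* Diagrams, centralisers and closure relations are taken from [3, Chapter 13]. We list labels in Bourbaki order. A diagram with only one non-zero label, equal to $2$, has all of $\mathfrak g(2)$ involving the support. So Lemma 4.2(i) excludes $G_2(a_1)$, $F_4(a_3)$, $E_8(a_7)$, and $D_4(a_1)$ in $E_6$.

*Case 1: $e$ is distinguished.* By (D), it suffices to show that the Weyl module is irreducible. Let $\alpha_0$ be the highest short root, and put $\delta(\lambda)=r-\langle\lambda,\alpha_0^\vee\rangle$. If $\delta(\lambda)\ge h(G)-2$, then
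$$\langle\lambda+\rho,\alpha_0^\vee\rangle\le r+1\le p,$$
and the Weyl module is irreducible [6, II.5.6].

Since $r+1$ is the size of the largest Jordan block of $e$ on $\Delta_K(\lambda)$, the function $\delta$ increases with the closure order. Among the remaining distinguished classes, its values are least for those below.

| Class | Labels | $\delta(\omega_1),\dots,\delta(\omega_\ell)$ | $h(G)-2$ |
|---|---|---|---|
| $F_4(a_2)$ | 0202 | 8, 16, 11, 6 | 10 |
| $E_6(a_3)$ | 200202 | 7, 8, 12, 17, 12, 7 | 10 |
| $E_7(a_5)$ | 0002002 | 8, 13, 17, 26, 20, 14, 8 | 16 |
| $E_8(b_6)$ | 00020002 | 22, 33, 44, 66, 53, 40, 27, 14 | 28 |

As $\delta$ is additive, the inequality can fail only for $\omega_1,\omega_4$ in $F_4$; $\omega_1,\omega_2,\omega_6$ in $E_6$; $\omega_1,\omega_2,\omega_6,\omega_7$ in $E_7$; and $\omega_1,\omega_7,\omega_8$ in $E_8$. In all these cases $p>r\ge8$, and the Weyl modules are irreducible by [14].

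*Case 2: $e$ is not distinguished.* By Lemma 4.2(ii), $G=E_6$ and $e$ is of type $A_4+A_1$, $D_5(a_1)$ or $D_5$. The labels are $111011$, $121011$ and $220202$. Lemma 4.2(i) excludes nodes $3$ and $5$ from the support. As $V$ is not self-dual, we may assume that node $1$ is in the support.

Two roots of degree $2$ involve node $1$, and in the first two diagrams $\alpha_1$ has degree $1$. So Lemma 4.2(i) excludes every other node, and $\lambda=c\omega_1$.

Suppose $c\ge2$. In the first two diagrams, $\lambda-2\alpha_1$ is a third weight in $V_{r-2}$. In the last, $\lambda-2\alpha_1-i\alpha_3$ ($0\le i\le2$) and $\lambda-\alpha_1-\alpha_3-\alpha_4$ are four weights in $V_{r-4}$. Hence $\lambda=\omega_1$. The three restrictions are
$$(6)+(5)+(4)+(3)+(2)+(1),\qquad(7)+(6)+(5)+(2)+(1)+(0),$$
$$(10)+(8)+(4)+(0)+(0).$$
The first two are MF and the third is not. ∎

This proves Proposition 4.1.

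*Proof of Theorem 2.* If $V\downarrow A$ is MF, it is completely reducible by Lemma 2.2, so condition (c) of Theorem 1 holds. The restrictions in (E1) and (E2) are MF, and that in (E3) is not.

Let $r<p$. If $V\downarrow A$ is MF, then $(\lambda,e)$ is in the tables, by (R) and Proposition 4.1. If $(\lambda,e)$ is in the tables, then $\Delta_K(\lambda)\downarrow A_K$ is MF. If the latter is MF, then comparing characters shows that the Weyl module is MF for $A$, and hence so is its quotient $V$. So the three conditions are equivalent. Taking $p$ large gives the last assertion for all $\lambda$ and $e$. ∎

## 5. Proof of Theorem 3 and Corollary 4

*Proof of Theorem 3.* Let $r_i$ be the highest weight of $A^i$ on $V$.

Suppose first that some $A^i$ is as in (E1), (E2) or (E3). If $t=1$, the theorem follows from Theorem 1. If $t\geq2$, then $C_G(A^i)$ is infinite, so we are in (E3), with $t=2$ and $W=(2)\boxtimes(1)$ as an $E$-module. Then
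$$V\downarrow E=\big((4)\boxtimes(0)\big)\oplus\big((2)\boxtimes(2)\big).$$
The two summands restrict to non-isomorphic simple $A$-modules, so all the conditions in the theorem hold. From now on we assume that no $A^i$ is as in (E1)–(E3).

If all $r_i<p$, then $V\downarrow E$ is a direct sum of modules $(a_1)\boxtimes\dots\boxtimes(a_t)$ with $a_i<p$. By Steinberg's tensor product theorem, such a module restricts to the simple $SL_2$-module $(\sum a_iq_i)$, which determines the $a_i$. So $V\downarrow A$ is completely reducible, and it is MF exactly when $V\downarrow E$ is MF.

(i) Suppose that $V\downarrow A$ is completely reducible and that $r_1,\dots,r_{s-1}<p$. We show that $r_s<p$. The module $V\downarrow E$ is a direct sum of modules $(a_1)\boxtimes\dots\boxtimes(a_{s-1})\boxtimes N$, where $N$ is a module for the last $t-s+1$ factors. Let $SL_2$ act on $N$ through
$$x\mapsto\prod_{i\ge s}\phi_i(x^{(q_i/q_s)}).$$
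The summand then restricts to $(m)\otimes N^{(q_s)}$ with $m=\sum_{i<s}a_iq_i<q_s$. Its submodules correspond to those of $N$, so $N$ is completely reducible. The differential of the displayed map is that of $\phi_s$. Hence $V\downarrow\operatorname{Lie}(A^s)$ is completely reducible, and $r_s<p$ by Theorem 1.

(ii) If $V\downarrow A$ is MF, then so is $V\downarrow E$, since $A\le E$. Suppose that $V\downarrow E$ is MF. For each $i$ we have $E\le A^iC_G(A^i)^\circ$. So $V\downarrow A^i$ is completely reducible by Lemma 2.2, and $r_i<p$ by Theorem 1. As shown above, $V\downarrow A$ is then MF. ∎

*Proof of Corollary 4.* We have $L(\lambda)=\bigotimes L(\lambda_j)^{(p^j)}$. If this is MF for $A$, then so is each factor, and Theorem 2 applies. Conversely, if each $L(\lambda_j)\downarrow A$ is MF with weights less than $p$, then $L(\lambda)\downarrow A$ is MF by Steinberg's tensor product theorem. ∎

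**Remark 5.1.** Theorem 3(ii) extends to $\lambda=\sum p^j\lambda_j$, provided no pair $(A^i,\lambda_j)$ is as in (E1)–(E3). Let $\Gamma$ be a product of copies of $SL_2$. Let its $n$th factor act on $L(\lambda_j)$ through $\phi_i$ if $p^jq_i=p^n$, and trivially if there is no such $i$. Then $A$ acts on $L(\lambda)$ through a twisted diagonal subgroup of $\Gamma$. We claim that $L(\lambda)\downarrow A$ is MF if and only if $L(\lambda)\downarrow\Gamma$ is MF.

One direction is clear. Suppose that $L(\lambda)\downarrow\Gamma$ is MF. By Theorem 3, each $L(\lambda_j)$ is a direct sum of restricted simple $\Gamma$-modules. If $a,b<p\le a+b$, then $(a)\otimes(b)$ has the summand $T(a+b)$, which is not MF. So every factor of $\Gamma$ has highest weight less than $p$ on $L(\lambda)$, and Steinberg's theorem gives the claim.
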